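\documentclass[a4paper,11pt,reqno]{amsart}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\LL}{\mathcal{L}}

\newtheorem{prop}{Proposition}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{coroll}[prop]{Corollary}

\theoremstyle{definition}
\newtheorem{rmk}[prop]{Remark}

\begin{document}

\title[Local stability of sequential MCMC]{A short proof of the local
stability estimate for sequential Markov Chain Monte Carlo methods}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Eberle and Marinelli bounded the growth of the $\chi^2$ error
$\varepsilon_t$ along the nonlinear flow of a sequential MCMC method,
assuming Poincar\'e type inequalities only on the components of a
decomposition of the state space. We give a short proof of a stronger
bound. The quantity $\varepsilon_t/(1+\varepsilon_t)$ is the smallest
squared $L^2$ norm in a one-parameter family of solutions of a linear
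equation, so a single linear energy estimate suffices. The resulting
differential inequality can be integrated explicitly, and it is an
equality in a natural example.
\end{abstract}

\subjclass[2020]{65C05, 60J27, 47H20, 47D08}

\keywords{Sequential Monte Carlo, Feynman--Kac flow, $\chi^2$
divergence, local Poincar\'e inequalities, multimodal distributions.}

\maketitle

A sequential Markov Chain Monte Carlo (MCMC) method follows a family
$(\mu_t)$ of probability measures with a population of particles,
which are moved by Markov chain steps and corrected by resampling (see
e.g.\ \cite{DMDJ}). For an infinite population one obtains a
deterministic nonlinear flow $(\nu_t)$, and one would like to know how
fast an initial discrepancy between $\nu_0$ and $\mu_0$ can grow.
Building on work of Stannat \cite{St}, Eberle and Marinelli \cite{EM}
studied this question for the $\chi^2$ error $\varepsilon_t$; see also
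\cite{EM-proc}. Their key result, \cite[Theorem~8]{EM}, requires
mixing only within the components of a decomposition of the state
space, and therefore applies to multimodal distributions.\smallskip

The proof in \cite{EM} first derives nonlinear evolution equations for
$\nu_t$, for its density, and for $\varepsilon_t$. The last equation
is then split along the decomposition into three sums, which are
estimated one by one. Components that gain mass and components that
lose mass need separate arguments, and terms of order $\varepsilon_t$,
$\varepsilon_t^{3/2}$ and $\varepsilon_t^2$ appear.

Our aim is to show that the nonlinearity can be avoided altogether. If
$u_t$ is the density of the \emph{unnormalized} flow with respect to
$\mu_t$, then
$$
\frac{\varepsilon_t}{1+\varepsilon_t}\ =\ \min_{c\in\R}\int
(1-c\,u_t)^2\,d\mu_t\, ,
$$
and all the functions $1-c\,u_t$ solve the same linear equation. It is
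thus enough to differentiate the squared norm of one solution and to
bound one quadratic form. None of the three nonlinear equations is
needed, all components are treated alike, and both terms in the
estimate of \cite{EM} improve. The whole proof is contained in
Section~\ref{subsection:proof}.\smallskip

The closest earlier arguments are due to Eberle and Marinelli
themselves. Splitting by conditional expectations and absorbing the
mixed term into the Dirichlet form are steps that we keep from
\cite{EM}. In \cite[Section~3]{EM-Lp} they prove the corresponding
energy estimate for the linear backward equation in the case of a
single component, and in \cite[Section~5]{EM-Lp} they apply it on sets
that the chain cannot leave. What we add is the use of the minimum
above, which carries a linear estimate over to the normalized flow.
Later results under local mixing assumptions, such as
\cite{EM-PTRF,Sch,PJT,LS}, concern the error of particle
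approximations, and we are not aware of a different proof of
\cite[Theorem~8]{EM} in the literature.

The remaining ingredients are classical. Unnormalized flows are a
basic tool for Feynman--Kac models \cite{DM}, and distances that
ignore normalization, notably Hilbert's projective metric, are
standard in filter stability \cite{AZ}. The number
$1/(1+\varepsilon_t)$ is the relative effective sample size of
importance sampling \cite{liu}. Differentiating a minimum with the
minimizer frozen is the usual envelope argument.

\section{Setup}

\subsection{Reference measures and generators}

We work in the setting of \cite{EM}. Given a strictly positive
probability measure $\mu$ on a finite set $S$ and a function
$H:S\to\R$, let $\mu_t$, $t\geq 0$, be the probability measure
proportional to $e^{-tH}\mu$. We write $\E_t$ for expectation under
$\mu_t$. Differentiation gives
\begin{equation}\label{eq:mu}
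\frac{\partial}{\partial t}\mu_t\ =\ -H_t\,\mu_t\, ,\qquad
\mbox{where }\ H_t\ :=\ H-\E_t[H]\, .
\end{equation}
The MCMC moves are specified by intensities $M_t\geq 0$ and
$Q$-matrices $\LL_t$ on $S$, both continuous in $t$, with
\begin{equation}\label{eq:db}
\mu_t(x)\LL_t(x,y)\ =\ \mu_t(y)\LL_t(y,x)\qquad\forall\ x,y\in S\, .
\end{equation}
The Dirichlet form of $\LL_t$ is denoted by
$\EE_t(f):=-\E_t[f\,\LL_tf]\geq 0$.

\subsection{The nonlinear flow and its error}

For a probability measure $\nu$ on $S$, let $\rho_t$ be the solution
of
\begin{equation}\label{eq:rho}
\frac{\partial}{\partial t}\rho_t\ =\ M_t\,\rho_t\LL_t\,-\,H_t\,\rho_t\, ,
\qquad \rho_0=\nu\, ,
\end{equation}
where $(\rho\LL_t)(y)=\sum_x\rho(x)\LL_t(x,y)$. By the Feynman--Kac
formula, $\rho_t$ is a non-negative measure of positive mass. The
nonlinear flow, its density, and its mean square error are defined by
$$
\nu_t\ :=\ \frac{\rho_t}{\rho_t(S)}\, ,\qquad
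g_t\ :=\ \frac{\nu_t}{\mu_t}\, ,\qquad
\varepsilon_t\ :=\ \E_t[(g_t-1)^2]\ =\ \E_t[g_t^2]-1\, .
$$
All three are continuously differentiable in $t$. In the notation of
\cite{EM}, $\rho_t=\nu q_{0,t}$ and $\nu_t=\Phi_{0,t}\nu$.

\section{Main results}

\subsection{Error growth under local estimates}

Fix $t>0$ and a partition $(S_t^i)_{i\in I}$ of $S$ into non-empty
sets. The partition may depend on $t$ in any way, and the chain may
jump between its components. Let $\pi(x)$ be the index of the
component containing $x$. For $f:S\to\R$ put
$$
\bar f\ :=\ \E_t[f|\pi]\, ,\qquad \tilde f\ :=\ f-\bar f\, .
$$
In particular $H_t=\bar H_t+\tilde H_t$. The value of $\bar H_t$ on
$S_t^i$ is
\begin{equation}\label{eq:h}
h_t(i)\ :=\ \E_t^i[H]-\E_t[H]\ =\
-\left.\frac{\partial}{\partial s}\log\mu_s(S_t^i)\right|_{s=t}\, ,
\end{equation}
where $\E_t^i:=\E_t[\,\cdot\,|S_t^i]$; the last equality follows by
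summing (\ref{eq:mu}) over $S_t^i$.

The assumption is that the {\bf local Poincar\'e type inequalities}
\begin{eqnarray}
\label{eq:A}
-\E_t\big[\tilde H_t\tilde f^2\big] &\leq& \hat A_t\cdot\EE_t(f)\, ,\\
\label{eq:B}
\E_t\Big[\big(\E_t[\tilde H_t\tilde f\,|\pi]\big)^2\Big] &\leq&
\hat B_t\cdot\EE_t(f)
\end{eqnarray}
hold for all $f:S\to\R$, with constants
$\hat A_t,\hat B_t\in[0,\infty)$. These are the two inequalities
displayed just before Theorem~8 in \cite{EM}; see also
Remark~\ref{rmk:hyp} below.

\begin{thm}\label{thm:main}
If (\ref{eq:A}) and (\ref{eq:B}) hold and $M_t>\hat A_t/2$, then
\begin{equation}\label{eq:main}
\frac{d}{dt}\varepsilon_t\ \leq\ \lambda_t\,\varepsilon_t\,(1+\varepsilon_t)\, ,
\qquad\mbox{where }\
\lambda_t\ :=\ \frac{\hat B_t}{2M_t-\hat A_t}\,+\,\max_{i\in I}h_t^-(i)\, .
\end{equation}
In particular, whenever $\varepsilon_t>0$,
\begin{equation}\label{eq:EM}
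\frac{d}{dt}\log\varepsilon_t\ \leq\
\frac{\hat B_t}{M_t-\hat A_t/2}\cdot(1+\varepsilon_t)\,+\,
\left(1+\sqrt{\varepsilon_t}\right)^2\cdot\max_{i\in I}h_t^-(i)\, .
\end{equation}
\end{thm}\smallskip

Here $h^-=\max(-h,0)$. The proof is in Section~\ref{sec:proofs}.
Inequality (\ref{eq:EM}), together with (\ref{eq:h}), is the assertion
of \cite[Theorem~8]{EM}. In (\ref{eq:main}) its first term is halved,
and $(1+\sqrt{\varepsilon_t})^2$ is lowered to $1+\varepsilon_t$.

\begin{rmk}\label{rmk:hyp}
(i) As in \cite{EM}, the assumption can be checked component by
component. Let $\EE_t^i$ be non-negative quadratic forms with
$\sum_i\mu_t(S_t^i)\,\EE_t^i\leq K\,\EE_t$ and
$\EE_t^i(\tilde f)=\EE_t^i(f)$. The Dirichlet forms of the chain
restricted to the sets $S_t^i$ are an example, with $K=1$. Suppose
that
\begin{equation}\label{eq:comp}
-\E_t^i[\tilde H_tf^2]\ \leq\ A_t^i\,\EE_t^i(f)\, ,\qquad
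\big(\E_t^i[\tilde H_tf]\big)^2\ \leq\ B_t^i\,\EE_t^i(f)
\qquad\mbox{whenever }\bar f=0\, ,
\end{equation}
with $A_t^i,B_t^i\geq 0$. Applying this to $\tilde f$ and averaging
with the weights $\mu_t(S_t^i)$ gives (\ref{eq:A}) and (\ref{eq:B})
with $\hat A_t=K\max_iA_t^i$ and $\hat B_t=K\max_iB_t^i$.

(ii) The property $\EE_t^i(\tilde f)=\EE_t^i(f)$ is not stated in
\cite{EM}, but it is used there tacitly in the same averaging step. If
it is simply omitted, (\ref{eq:EM}) can fail; see
Section~\ref{subsection:forms}.
\end{rmk}

Since (\ref{eq:main}) is a logistic inequality, it can be integrated
without the cut-off on the size of the error that is used in
\cite[Corollary~10]{EM}.

\begin{coroll}\label{cor:int}
Let $0\leq\beta_0<\beta<\infty$. Suppose that the assumptions of
Theorem~\ref{thm:main} hold for all $t\in(\beta_0,\beta)$, and that
both summands of $\lambda_t$ are integrable on this interval. Then for
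any $R\geq\exp\int_{\beta_0}^\beta\lambda_t\,dt$,
\begin{equation}\label{eq:int}
\varepsilon_\beta\ \leq\
\frac{R\,\varepsilon_{\beta_0}}{1-(R-1)\,\varepsilon_{\beta_0}}
\qquad\mbox{provided }\ (R-1)\,\varepsilon_{\beta_0}<1\, .
\end{equation}
If moreover $M_t\geq\hat A_t/2+(\beta-\beta_0)\hat B_t$ on
$(\beta_0,\beta)$, one can take
$$
R\ =\ \sqrt e\cdot\exp\int_{\beta_0}^\beta\max_ih_t^-(i)\,dt\, .
$$
\end{coroll}

\subsection{Example 1: A missed component}

The dependence on $\varepsilon_t$ in (\ref{eq:main}) is optimal. Take
a fixed partition with at least two components, and let $M_t>0$.
Suppose that $H$ is constant on each component and that $\LL_t$ has no
jumps between components. Then $\tilde H_t=0$, so we can choose
$\hat A_t=\hat B_t=0$. By (\ref{eq:h}),
$\lambda_t=\frac{d}{dt}\log\mu_t(D)$, where $D$ is a component on
which $H$ is minimal. For the initial distribution
$\nu=\mu(\,\cdot\,|D^c)$, the solution of (\ref{eq:rho}) is
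$\rho_t=\mathbf 1_{D^c}\,\mu_t/\mu(D^c)$. Hence
$$
\nu_t\ =\ \mu_t(\,\cdot\,|D^c)\qquad\mbox{and}\qquad
\frac{\varepsilon_t}{1+\varepsilon_t}\ =\ \mu_t(D)\, ,
$$
and (\ref{eq:main}) holds with equality at all times.

\subsection{Example 2: The mean field Ising model}

Let $N$ be odd, let $\mu$ be uniform on $S=\{-1,+1\}^N$, and let
$H(\sigma)=-\frac1{2N}(\sum_j\sigma_j)^2$. Take for $\LL_t$ the single
spin flip Metropolis generator, and split $S$ according to the sign of
$\sum_j\sigma_j$. By symmetry, $h_t=0$. Let $C$ bound the inverse
spectral gaps of the two restricted chains for all $t\leq\beta$. As
$H$ takes values in $[-N/2,0]$, we have $|\tilde H_t|\leq N/2$ and
$\E_t^i[\tilde H_t^2]\leq N^2/16$. Thus (\ref{eq:comp}) holds with
$A_t^i=CN/2$ and, by the Cauchy--Schwarz inequality, $B_t^i=CN^2/16$.
If $\varepsilon_0\leq1$ and $M_t\geq CN/4+\beta\,CN^2/16$ on
$(0,\beta)$, then Corollary~\ref{cor:int} with $R=\sqrt e$ gives
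$$
\sup_{0\leq t\leq\beta}\varepsilon_t\ \leq\
\frac{\sqrt e}{2-\sqrt e}\ \varepsilon_0\ \leq\ 5\,\varepsilon_0\, .
$$
With the value $C=9N^2$, which is due to Schweizer and is quoted in
\cite[Section~2.5]{EM}, this is \cite[Theorem~14]{EM} with smaller
constants.

\subsection{Extensions}

The exponential form of $\mu_t$ enters the proof only through
(\ref{eq:mu}). Theorem~\ref{thm:main} therefore holds for every
continuously differentiable family of strictly positive probability
measures, with $H_t:=-\frac{\partial}{\partial t}\log\mu_t$ and
$h_t(i):=\E_t^i[H_t]$. This covers the families considered in
\cite[Section~2.6]{EM}. Moreover, (\ref{eq:db}) can be weakened to
$\mu_t\LL_t=0$. The generator in (\ref{eq:lin}) below is then replaced
by its adjoint in $L^2(\mu_s)$, which also annihilates constants and
has the same quadratic form.

\section{Proofs}
\label{sec:proofs}

\subsection{Proof of Theorem \ref{thm:main}}
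\label{subsection:proof}

Let $u_s:=\rho_s/\mu_s$. When this quotient is differentiated, the
terms containing $H_s$ in (\ref{eq:mu}) and (\ref{eq:rho}) cancel.
Hence, by (\ref{eq:db}),
\begin{equation}\label{eq:lin}
\frac{\partial}{\partial s}u_s\ =\ M_s\,\frac{\rho_s\LL_s}{\mu_s}
\ =\ M_s\,\LL_su_s\, .
\end{equation}
Since $u_s$ is a positive multiple of $g_s$, and
$\E_s[(1-c\,g_s)^2]=1-2c+c^2(1+\varepsilon_s)$, we have
\begin{equation}\label{eq:min}
\theta_s\ :=\ \frac{\varepsilon_s}{1+\varepsilon_s}\ =\
\min_{c\in\R}\,\E_s\big[(1-c\,u_s)^2\big]\, .
\end{equation}
Let $c$ be the minimizer at the given time $t$, and put
$v_s:=1-c\,u_s$ and $v:=v_t$. As $\LL_s1=0$, the function $v_s$ also
satisfies $\frac{\partial}{\partial s}v_s=M_s\LL_sv_s$. By
(\ref{eq:min}), $\theta_s\leq\E_s[v_s^2]$ for all $s$, with equality
at $s=t$, so the two sides have the same derivative at $t$. With
(\ref{eq:mu}) we get
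\begin{equation}\label{eq:energy}
\theta_t\ =\ \E_t[v^2]\qquad\mbox{and}\qquad
\frac{d}{dt}\theta_t\ =\ -2M_t\,\EE_t(v)\,-\,\E_t[H_tv^2]\, .
\end{equation}
Now write $H_t=\bar H_t+\tilde H_t$ and $v=\bar v+\tilde v$. Since
$\E_t[\tilde H_t\bar v^2]=0$,
\begin{eqnarray*}
-\E_t[H_tv^2] &=& -\E_t[\bar H_tv^2]\,-\,\E_t[\tilde H_t\tilde v^2]
\,-\,2\,\E_t\big[\bar v\ \E_t[\tilde H_t\tilde v\,|\pi]\big]\\
&\leq& \theta_t\,\max_ih_t^-(i)\,+\,\hat A_t\,\EE_t(v)
\,+\,2\,\big(\theta_t\,\hat B_t\,\EE_t(v)\big)^{1/2}\\
&\leq& \lambda_t\,\theta_t\,+\,2M_t\,\EE_t(v)\, .
\end{eqnarray*}
The second line uses (\ref{eq:A}), and the Cauchy--Schwarz inequality
together with (\ref{eq:B}) and $\E_t[\bar v^2]\leq\E_t[v^2]$. The
third uses $2\sqrt{xy}\leq ax+y/a$ with $x=\EE_t(v)$,
$y=\theta_t\hat B_t$ and $a=2M_t-\hat A_t$.

By (\ref{eq:energy}), it follows that
$\frac{d}{dt}\theta_t\leq\lambda_t\theta_t$. Multiplying by
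$(1+\varepsilon_t)^2$ gives (\ref{eq:main}), and (\ref{eq:EM}) follows
because $1+\varepsilon_t\leq(1+\sqrt{\varepsilon_t})^2$.
\hfill$\square$

\subsection{Proof of Corollary \ref{cor:int}}

Gronwall's lemma, applied to
$\frac{d}{dt}\theta_t\leq\lambda_t\theta_t$, gives
$\theta_\beta\leq R\,\theta_{\beta_0}$. The condition in
(\ref{eq:int}) says that $R\,\theta_{\beta_0}<1$, and the bound
follows from $\varepsilon_\beta=\theta_\beta/(1-\theta_\beta)$. Under
the additional assumption on $M_t$, the first summand of $\lambda_t$
has integral at most $1/2$.\hfill$\square$

\subsection{Proof of Remark \ref{rmk:hyp} (ii)}
\label{subsection:forms}

Let $S=\{1,2,3\}$ with components $\{1,2\}$ and $\{3\}$, let
$H=(0,2,1)$, and choose $\mu$ so that $\mu_t$ is uniform at a given
time $t>0$. Then $H_t=(-1,1,0)$ and $h_t=0$. Let $\LL_s$ have positive
jump rates between $2$ and $3$ only, let $M_s\equiv M$, and take
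$\EE_s^i:=\EE_s$ for both components, so that $K=1$. The functions
with $\bar f=0$ form a line on which $\EE_s$ is positive definite.
Hence (\ref{eq:comp}) holds on any bounded time interval, with
constants that do not depend on $M$.

Let $\phi_s$ solve $\frac{\partial}{\partial s}\phi_s=M\LL_s\phi_s$
with $\phi_t=(2,-1,-1)$. For small $b>0$ there is a probability
measure $\nu$ proportional to $(1+b\,\phi_0)\mu$. By (\ref{eq:lin}) it
gives $g_t=1+b\,\phi_t$ and $\varepsilon_t=2b^2$. The identity
(\ref{eq:energy}) was derived without (\ref{eq:A}) and (\ref{eq:B}),
and here $v=1-g_t/(1+\varepsilon_t)$ satisfies $\EE_t(v)=0$. Therefore
$$
\frac{d}{dt}\log\varepsilon_t\ =\
-\frac{\E_t\big[H_t\,(2b^2-b\,\phi_t)^2\big]}{2b^2}\ =\ \frac12-2b\, .
$$
The right hand side of (\ref{eq:EM}) is $O(1/M)$, uniformly in
$b\leq1$. Choosing first $M$ large and then $b$ small, we see that
(\ref{eq:EM}) fails.\hfill$\square$

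\end{document}
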